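\documentclass[11pt,a4paper]{amsart}
\usepackage[top=32mm,bottom=32mm,left=27mm,right=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\usepackage{enumerate,booktabs,amsmath,amsthm,amssymb}
\newcommand{\s}{\mathsf}
\newcommand{\g}{\mathfrak}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\arraystretch}{1.25}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

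\title[The Weyl tensor and totally geodesic submanifolds]{The Weyl tensor and the totally geodesic submanifolds\\ of the homogeneous nearly K\"ahler 6-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C30, Secondary 53C40}
\keywords{Totally geodesic, nearly K\"ahler, Weyl tensor, homogeneous space, Riemannian cone}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Lorenzo-Naveiro and Rodr\'iguez-V\'azquez, of the totally geodesic submanifolds of the homogeneous nearly K\"ahler $6$-manifolds, and of their theorem on the associated $\s{G}_2$-cones. The proof rests on one fact: except on the round sphere, the Weyl tensor assigns a nonzero element of $\g{su}(3)$ to every tangent plane.
\end{abstract}
\maketitle

\section{Introduction}

An almost Hermitian manifold $(M,J)$ is \textit{nearly K\"ahler} if $(\nabla_XJ)X=0$ for every tangent vector $X$. In dimension six, those which are not K\"ahler are called \textit{strict}. They are Einstein and, once the Einstein constant is normalized to be $5$, their cones have holonomy in $\s{G}_2$, see~\cite{Gray,Bar}. By a theorem of Butruille~\cite{Butruille}, the simply connected homogeneous ones are, up to homothety, the round $\s{S}^6$ and
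\[
\C\s{P}^3=\s{Sp}(2)/(\s{U}(1)\times\s{Sp}(1)),\quad \s{F}(\C^3)=\s{SU}(3)/\s{T}^2,\quad \s{S}^3\times\s{S}^3=\s{SU}(2)^3/\Delta\s{SU}(2).
\]

The totally geodesic submanifolds of these three spaces were first studied under an assumption on their position relative to $J$. Tojo~\cite{Tojo01,Tojo06} treated the Lagrangian ones in compact $3$-symmetric spaces, and results for the individual spaces can be found in~\cite{Aslan,LV,Storm,ZDHVW}. For $J$-holomorphic curves, see~\cite{BDDV,CV}. The full classification was obtained by Lorenzo-Naveiro and Rodr\'iguez-V\'azquez~\cite{LR}. Their proof has nine separate parts, one for each space and each of the dimensions $2$, $3$ and $4$. These rely on the eigenspaces of families of Jacobi and Cartan operators and on many components of $R$ and $\nabla R$. Hypersurfaces are excluded by means of holonomy theorems for the cone.

The purpose of this article is to replace that analysis by an argument common to the three spaces. It is well known that the Weyl tensor $W$ of a strict nearly K\"ahler $6$-manifold takes values in $\g{su}(3)$, see e.g.~\cite{MS}. Our starting point is that in the three spaces above
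\[
W(x,y)\neq0\quad\text{whenever $x$ and $y$ are linearly independent.}
\]
The tangent space of a totally geodesic submanifold is therefore preserved by many elements of $\g{su}(3)$, and few real subspaces of $\C^3$ have this property. Two short arguments show that the submanifold is a $J$-holomorphic curve, a Lagrangian, or a surface inside a totally geodesic Lagrangian of constant curvature. The curves are then found from one eigenvector equation, and the Lagrangians from the conjugations of $\C^3$ that normalize the isotropy algebra. We do not compute $\nabla R$ or diagonalize any Jacobi operator, and we use neither holonomy theorems nor the earlier partial classifications.

We now state the results, all of which are due to~\cite{LR}. The metrics are normalized as in that paper, see Subsection~\ref{subsec:models}. We write $\s{S}^n(r)$ for the round sphere of radius $r$, and $\s{S}^3_{\C,\tau}(r)$ for the Berger sphere obtained from $\s{S}^3(r)$ by multiplying the metric by $\tau$ along the Hopf circles. Their antipodal quotients are $\R\s{P}^n(r)$ and $\R\s{P}^3_{\C,\tau}(r)$. The flat tori $\s{T}^2_\Lambda$ and $\s{T}^2_\Gamma$ are the quotients of $\C$ by the lattices
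\[
\Lambda=\sqrt2\,\pi\,\spann_\Z\{1+i/\sqrt3,\ 2i/\sqrt3\},\qquad \Gamma=2\pi\,\spann_\Z\{1/\sqrt3+i,\ 2/\sqrt3\}.
\]
The three spaces fiber over $\s{S}^4$, $\C\s{P}^2$ and $\s{S}^3$, respectively. A submanifold is \textit{well-positioned} if each of its tangent spaces is the sum of a vertical and a horizontal subspace. The tables describe one representative of each congruence class, specified by its tangent space in the coordinates $T_oM=\C^3$ of Subsection~\ref{subsec:models}.

\begin{thmx}\label{th:A}
Up to congruence, the complete proper totally geodesic submanifolds of dimension at least two of the nearly K\"ahler $\C\s{P}^3$ are exactly those in Table~\ref{tab:A}.
\end{thmx}

\begin{table}[h!]
\centering\small
\caption{The complex projective space.}\label{tab:A}
\begin{tabular}{ccccc}
\toprule
Submanifold & Tangent space & Type & Description & Well-positioned\\
\midrule
$\R\s{P}^3_{\C,1/2}(2)$ & $\R^3$ & Lagrangian & $\s{U}(2)$-orbit & Yes\\
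$\s{S}^2(1/\sqrt2)$ & $\C(1,0,0)$ & $J$-holomorphic & Fiber & Yes\\
$\s{S}^2(1)$ & $\C(0,1,0)$ & $J$-holomorphic & $\s{SU}(2)$-orbit & Yes\\
$\s{S}^2(\sqrt5)$ & $\C(\sqrt2,\sqrt3,0)$ & $J$-holomorphic & $\s{SU}(2)_{\Lambda_3}$-orbit & No\\
\bottomrule
\end{tabular}
\end{table}

Here $\s{SU}(2)_{\Lambda_3}\subseteq\s{Sp}(2)$ is a copy of $\s{SU}(2)$ acting irreducibly on $\C^4$.

\begin{thmx}\label{th:B}
Up to congruence, the complete proper totally geodesic submanifolds of dimension at least two of the nearly K\"ahler $\s{F}(\C^3)$ are exactly those in Table~\ref{tab:B}.
\end{thmx}

\begin{table}[h!]
\centering\small
\caption{The flag manifold.}\label{tab:B}
\begin{tabular}{ccccc}
\toprule
Submanifold & Tangent space & Type & Description & Well-positioned\\
\midrule
$\s{F}(\R^3)$ & $\R^3$ & Lagrangian & $\s{SO}(3)$-orbit & Yes\\
$\s{S}^3_{\C,1/4}(\sqrt2)$ & $\{z_2=\bar z_1,\ z_3\in i\R\}$ & Lagrangian & $\s{SU}(2)$-orbit & No\\
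$\s{T}^2_\Lambda$ & $\C(1,1,1)$ & $J$-holomorphic & Orbit of a $2$-torus & No\\
$\s{S}^2(1/\sqrt2)$ & $\C(1,0,0)$ & $J$-holomorphic & Fiber & Yes\\
$\s{S}^2(\sqrt2)$ & $\C(1,1,0)$ & $J$-holomorphic & $\s{SO}(3)$-orbit & No\\
$\R\s{P}^2(2\sqrt2)$ & A plane in $\R^3$ & Totally real & Self-intersecting & No\\
\bottomrule
\end{tabular}
\end{table}

\begin{thmx}\label{th:C}
Up to congruence, the complete proper totally geodesic submanifolds of dimension at least two of the nearly K\"ahler $\s{S}^3\times\s{S}^3$ are exactly those in Table~\ref{tab:C}.
\end{thmx}

\begin{table}[h!]
\centering\small
\caption{The space $\s{S}^3\times\s{S}^3$.}\label{tab:C}
\begin{tabular}{ccccc}
\toprule
Submanifold & Tangent space & Type & Description & Well-positioned\\
\midrule
$\s{S}^3(2/\sqrt3)$ & $\R^3$ & Lagrangian & Fiber & Yes\\
$\s{S}^3_{\C,1/3}(2)$ & $\R\oplus i\R^2$ & Lagrangian & $(\s{SU}(2)\times\s{U}(1))$-orbit & Yes\\
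$\s{T}^2_\Gamma$ & $\C(1,0,0)$ & $J$-holomorphic & Orbit of a $2$-torus & Yes\\
$\s{S}^2(\sqrt{3/2})$ & $\C(1,i,0)$ & $J$-holomorphic & $\Delta\s{SU}(2)$-orbit & No\\
$\s{S}^2(2/\sqrt3)$ & A plane in $\R^3$ & Totally real & $\Delta\s{SU}(2)$-orbit & Yes\\
\bottomrule
\end{tabular}
\end{table}

The groups in the tables are given up to conjugacy. In~\cite{LR} the next statement is read off from the lists. Here it is proved first, and the lists are derived afterwards.

\begin{corx}\label{cor:D}
In a homogeneous strict nearly K\"ahler $6$-manifold of non-constant curvature, maximal totally geodesic submanifolds of dimension two are $J$-holomorphic, and those of dimension three are Lagrangian.
\end{corx}

The same property of $W$ also settles the problem for the cones.

\begin{thmx}\label{th:E}
If $M$ is a homogeneous strict nearly K\"ahler $6$-manifold of non-constant curvature, then every maximal totally geodesic submanifold of dimension at least two of its $\s{G}_2$-cone $\widehat M$ is the cone over a maximal totally geodesic submanifold of $M$.
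\end{thmx}

\begin{corx}\label{cor:F}
For $M$ as above, maximal totally geodesic submanifolds of $\widehat M$ of dimension three are associative, and those of dimension four are coassociative.
\end{corx}

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces coordinates in which the curvature of the three spaces is given by one formula. Section~\ref{sec:structure} contains the main argument, Propositions~\ref{prop:high} and~\ref{prop:surfaces}. The entries of the tables are identified in Section~\ref{sec:examples}, cones are treated in Section~\ref{sec:cones}, and the proofs are completed in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

Submanifolds are connected and immersed. To discard redundant coverings, we require that distinct points of a totally geodesic submanifold have distinct tangent spaces in the Grassmann bundle of the ambient manifold. Such a submanifold has a unique inextendable extension, which is determined by any one of its tangent spaces~\cite[Section~10.3]{BCO}. This extension is complete if the ambient manifold is complete and real analytic~\cite{Hermann}. A proper inextendable totally geodesic submanifold is \textit{maximal} if none of its tangent spaces is strictly contained in a tangent space of another proper totally geodesic submanifold. Spans and dimensions are real unless otherwise stated.

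\subsection{Riemannian homogeneous spaces}
Let $\s{G}$ be a compact Lie group with a bi-invariant metric $\langle\cdot,\cdot\rangle$, and give $M=\s{G}/\s{K}$ the induced metric. We identify $\g{p}=\g{k}^\perp$ with the tangent space at $o=e\s{K}$. The geodesics through $o$ are the curves $\Exp(tx)\cdot o$ with $x\in\g{p}$, and along them the parallel transport of the canonical connection $\nabla^c$ is $\Exp(tx)_*$. The invariant tensor $D=\nabla-\nabla^c$ and the curvature tensors of $\nabla^c$ and $\nabla$ are
\begin{equation}\label{eq:hom}
\begin{gathered}
D_xy=\tfrac12[x,y]_{\g{p}},\qquad R^c(x,y)z=-[[x,y]_{\g{k}},z],\\
R(x,y)=R^c(x,y)+[D_x,D_y]-2D_{D_xy},
\end{gathered}
\end{equation}
see~\cite[Chapter~X]{KN}. We call a subspace $V\subseteq\g{p}$ \textit{totally geodesic} if it is a tangent space of a complete totally geodesic submanifold, which we then denote by $\Sigma_V$. In that case $R(V,V)V\subseteq V$. The two parts of the next lemma go back to Tojo~\cite{Tojo96} and Sagle~\cite{Sagle}, respectively, and both are also used in~\cite{LR}.

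\begin{lemma}\label{lem:basic}
Let $V$ be a subspace of $\g{p}$.
\begin{enumerate}[\rm (i)]
\item If $V$ is totally geodesic, then so is $e^{tD_x}V$ for all $x\in V$ and $t\in\R$.
\item If $D_VV\subseteq V$, then $V$ is totally geodesic if and only if it is invariant under $R$ or, equivalently, under $R^c$. In that case $\Sigma_V$ is the orbit through $o$ of the connected subgroup with Lie algebra $V+[V,V]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The Levi-Civita parallel transport along $\Exp(tx)\cdot o$ is $\Exp(tx)_*\circ e^{-tD_x}$, and it preserves the tangent spaces of $\Sigma_V$. Hence $e^{-tD_x}V$ is a tangent space of $\Exp(-tx)\cdot\Sigma_V$.

(ii) The two invariance conditions are equivalent by~\eqref{eq:hom}, and they are necessary. If they hold, then $[V,V]\subseteq\g{k}_V\oplus V$, where $\g{k}_V$ is the stabilizer of $V$ in $\g{k}$. Thus $\g{k}_V\oplus V$ is a Lie algebra and $V+[V,V]$ is an ideal in it. The orbit in the statement has tangent space $V$ and contains the geodesics $\Exp(tx)\cdot o$, $x\in V$. Its second fundamental form therefore vanishes at $o$, and so everywhere.
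\end{proof}

\subsection{The cross product of $\C^3$}
Let $e_1,e_2,e_3$ be the standard basis of $\C^3$, let $h(x,y)=\sum x_k\bar y_k$, and put $\langle\cdot,\cdot\rangle=\Re h$. Define $x\times y$ by $h(z,x\times y)=\det(x,y,z)$, so that it is the complex conjugate of the usual vector product. It is $\s{SU}(3)$-equivariant and conjugate-linear in each argument. Moreover, $x\times y$ is $h$-orthogonal to $x$ and $y$, it vanishes only if $x$ and $y$ are dependent over $\C$, and
\begin{equation}\label{eq:triple}
x\times(y\times z)=h(z,x)y-h(y,x)z.
\end{equation}
We will use two elementary facts about an element $A\in\g{su}(3)$.
\begin{enumerate}
\item[(F1)] If $A$ kills two vectors that are independent over $\C$, then $A=0$.
\item[(F2)] If $A$ preserves the real plane $\spann\{x,y\}$, then $A(x\times y)=0$.
\end{enumerate}
The first holds because $A$ is diagonalizable and traceless. For the second, note that $A(x\times y)=Ax\times y+x\times Ay$ and that $A$ has trace zero on the plane.

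A \textit{special basis} $u_1,u_2,u_3$ consists of the columns of a matrix in $\s{SU}(3)$. It satisfies $u_1\times u_2=u_3$ and the cyclic permutations of this identity, and every $h$-orthonormal pair $u_1,u_2$ extends to one. A subspace is \textit{special Lagrangian} if it is the real span of a special basis. Such a subspace is closed under $\times$.

\subsection{Homogeneous nearly K\"ahler manifolds}\label{subsec:models}
Put $\omega=e^{2\pi i/3}$. In each of the three spaces, $J$ is defined by $\Theta_*|_{\g{p}}=-\frac12+\frac{\sqrt3}{2}J$ for an automorphism $\Theta$ of $\s{G}$ of order three. We give a linear isometry $X\colon\C^3\to\g{p}$ under which $\Theta_*=\omega$, so that $J=i$, the group $\s{K}$ acts through $\s{SU}(3)$, and
\begin{equation}\label{eq:D}
D_xy=c\,x\times y\quad\text{for a constant } c>0.
\end{equation}
The isotropy representation embeds $\g{k}$ in $\g{su}(3)$. Thus $\g{k}$ inherits a second inner product from the product $(A,B)=-\tr AB$ of $\g{u}(3)$. On the center of $\g{k}$, and on $[\g{k},\g{k}]$, we record the number $s$ such that $(\cdot,\cdot)=2s\langle\cdot,\cdot\rangle$. In the computations below, primed quantities refer to $w\in\C^3$ in place of~$z$.

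\subsubsection{The complex projective space}
The metric of $\g{sp}(2)$ is $\langle A,B\rangle=-2\Re\tr AB$, and $\Theta$ is conjugation by $\diag(\omega,1)$. Let
\[
X(z)=\begin{pmatrix}v&q\\-\bar q&0\end{pmatrix},\qquad v=\frac{jz_1}{\sqrt2},\quad q=\frac{z_2+z_3j}{2}.
\]
The first row of $[X(z),X(w)]$ is $([v,v']+q'\bar q-q\bar q',\ vq'-v'q)$. Here $[v,v']\in\C$, while $4q\bar q'\equiv(z_3w_2-z_2w_3)j$ modulo $\C$ and $2\sqrt2\,vq'=-\bar z_1\bar w_3+\bar z_1\bar w_2j$. Hence $[X(z),X(w)]_{\g{p}}=X(z\times w)/\sqrt2$, and $c^2=1/8$.

The element $\diag(\lambda,\mu)\in\s{K}$ sends $(z_1,q)$ to $(\lambda^{-2}z_1,\lambda q\bar\mu)$, so $\s{K}$ acts as $\s{S}(\s{U}(1)\times\s{U}(2))$. In particular $\diag(ia,ib)\in\g{k}$, of squared length $2a^2+2b^2$, acts as $i\diag(-2a,a-b,a+b)$, of squared length $6a^2+2b^2$. So $s=3/2$ on the center and $s=1/2$ on $\g{su}(2)$. The fibration is given by $\s{K}\subseteq\s{Sp}(1)\times\s{Sp}(1)$, and its vertical space is $\C e_1$.

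\subsubsection{The flag manifold}
The metric of $\g{g}$ is $\langle A,B\rangle=-\tr AB$, and $\Theta$ is conjugation by $\diag(\omega,1,\bar\omega)$. In terms of elementary matrices, let
\[
X(z)=(Z^*-Z)/\sqrt2,\qquad Z=Z(z)=z_1E_{12}+z_2E_{23}+z_3E_{31}.
\]
Since $[Z,Z']=Z(z\times w)^*$ and $[Z^*,Z']$ is diagonal, we again get $[X(z),X(w)]_{\g{p}}=X(z\times w)/\sqrt2$ and $c^2=1/8$. The element $i\diag(a_1,a_2,a_3)\in\g{k}$ acts as $i\diag(a_1-a_2,a_2-a_3,a_3-a_1)$. So $\s{K}$ acts as the diagonal torus of $\s{SU}(3)$, and $s=3/2$. Conjugation by $P=Z(1,1,1)$ induces an isometry that fixes $o$ and permutes the $z_k$ cyclically. The fibration is given by $\s{K}\subseteq\s{S}(\s{U}(2)\times\s{U}(1))$, and its vertical space is $\C e_1$.

\subsubsection{The space $\s{S}^3\times\s{S}^3$}
Regard $\s{SU}(2)$ as the unit quaternions and $\g{su}(2)$ as $\R^3$, with $[a,b]=2a\times b$. The metric on each factor of $\g{g}$ is twice the Euclidean one, and $\Theta(g_1,g_2,g_3)=(g_2,g_3,g_1)$. Let
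\[
X(z)=\bigl(\Re(\bar\omega z),\ \Re z,\ \Re(\omega z)\bigr)/\sqrt3.
\]
We have $2\Re(\omega^kz)\times\Re(\omega^kw)=\Re(\omega^k(z\times w))+\Re(z\times\bar w)$, and the last term is independent of $k$. Hence $[X(z),X(w)]_{\g{p}}=X(z\times w)/\sqrt3$, and $c^2=1/12$. The group $\s{K}$ acts as $\s{SO}(3)$. The element $(e_1,e_1,e_1)\in\g{k}$ has squared length $6$ and acts with eigenvalues $0,\pm2i$, so $s=2/3$. The fibration is given by $\s{K}\subseteq\{(g_1,g_2,g_1)\}$. Its fiber is $\s{S}^3$ and its vertical space is $\R^3$.

\subsection{The Weyl tensor}
Until the end of Section~\ref{sec:examples}, $M$ is one of these three spaces and $\g{p}=\C^3$. Let $\cS$ be the symmetric endomorphism of $\g{u}(3)$ that vanishes on the orthogonal complement of $\g{k}$ and multiplies the center of $\g{k}$ and $[\g{k},\g{k}]$ by their respective numbers $s$. For $x,y\in\C^3$ write
\[
(x\wedge y)z=\langle y,z\rangle x-\langle x,z\rangle y,\qquad N(x,y)=xy^*-yx^*\in\g{u}(3),
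\]
and let $N_0(x,y)$ be the traceless part of $N(x,y)$. We define $W(x,y)=R(x,y)-4c^2\,x\wedge y$, a tensor with the symmetries of a curvature tensor. It is the Weyl tensor of $M$, although this will not be needed.

\begin{lemma}\label{lem:weyl}
We have
\begin{equation}\label{eq:W}
R^c(x,y)=\cS N(x,y),\qquad W(x,y)=(\cS-3c^2)N_0(x,y).
\end{equation}
In particular, if $x$ and $y$ are independent over $\R$, then $W(x,y)$ is a nonzero element of $\g{su}(3)$.
\end{lemma}

\begin{proof}
Write $N=N(x,y)$. The first formula holds because, for every $A\in\g{k}$,
\[
\langle A,-[x,y]_{\g{k}}\rangle=-\Re h(Ax,y)=\tfrac12(A,N)=\langle A,\cS N\rangle.
\]
By~\eqref{eq:triple} we have
\[
x\times(y\times z)-y\times(x\times z)=(\tr N)z-Nz,\qquad (x\times y)\times z=Nz-2(x\wedge y)z.
\]
Substituting in~\eqref{eq:hom} gives $R(x,y)=\cS N+4c^2x\wedge y-3c^2N_0$, which is the second formula.

The number $3c^2\in\{3/8,1/4\}$ is not an eigenvalue of $\cS$, since these lie in $\{0,1/2,2/3,3/2\}$. It remains to see that $N_0\neq0$ when $x,y$ are orthonormal. In that case $h(y,x)$ is imaginary, so $\langle Ny,x\rangle=1+|h(y,x)|^2>0$. Thus $N$ has rank one or two, and is not a scalar matrix.
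\end{proof}

\section{Totally geodesic submanifolds and the almost complex structure}\label{sec:structure}

The arguments of this section do not distinguish between the three spaces. Given a special basis $u_1,u_2,u_3$, put $E_t=e^{(t/c)D_{u_1}}$. By~\eqref{eq:D}, this map fixes $\C u_1$ pointwise, and for $\zeta\in\C$
\begin{equation}\label{eq:E}
E_t(\zeta u_2)=\zeta\cos t\,u_2+\bar\zeta\sin t\,u_3,\qquad E_t(\zeta u_3)=\zeta\cos t\,u_3-\bar\zeta\sin t\,u_2.
\end{equation}
If $V$ is totally geodesic and contains $u_1$, then $E_tV$ is totally geodesic by Lemma~\ref{lem:basic}(i).

\begin{proposition}\label{prop:high}
A totally geodesic subspace $V$ with $3\leq\dim V\leq5$ is special Lagrangian.
\end{proposition}

\begin{proof}
Let $\g{h}$ be the stabilizer of $V$ in $\g{su}(3)$, so that $W(V,V)\subseteq\g{h}$. We claim that $\g{h}$ kills no nonzero vector $e\in V$. Otherwise, take $x\in V$ independent of $e$. For all $y,z\in V$ we have
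\[
\langle W(e,x)y,z\rangle=\langle W(y,z)e,x\rangle=0.
\]
So $W(e,x)$ vanishes on $V$, and it is zero by (F1). This contradicts Lemma~\ref{lem:weyl}.

Suppose that $\dim V$ is odd. The kernel $V\cap(iV)^\perp$ of the K\"ahler form on $V$ is $\g{h}$-invariant and has odd dimension. It is not a line, since $\g{h}$ would kill it. Therefore $\dim V=3$ and $V\perp iV$, that is, $V$ is Lagrangian. Suppose next that $\dim V=4$, and write $V^\perp=\spann\{x,y\}$. Then $x\times y$ lies in $V$ and is killed by $\g{h}$ because of (F2). Hence $x\times y=0$, so $V^\perp$ and $V$ are complex.

We now apply these conclusions to $E_{\pi/4}V$. If $\dim V=4$, then $V=\C u_1\oplus\C u_2$ for some special basis. But $E_{\pi/4}V=\C u_1\oplus\spann\{u_2+u_3,i(u_2-u_3)\}$ is not complex, so this case does not occur. Thus $V$ is Lagrangian, and $V=\spann\{u_1,u_2,\zeta u_3\}$ for some special basis and some unit $\zeta\in\C$. As $E_{\pi/4}V$ is also Lagrangian, the number $h(E_{\pi/4}u_2,E_{\pi/4}(\zeta u_3))=(\bar\zeta-\zeta)/2$ is real. Hence $\zeta=\pm1$.
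\end{proof}

The last paragraph recovers, in our setting, two known facts about strict nearly K\"ahler $6$-manifolds: they have no almost complex submanifolds of dimension four, and their Lagrangians are special. See e.g.~\cite{CV} and~\cite{SS}.

\begin{proposition}\label{prop:surfaces}
A totally geodesic plane $V$ is either a complex line, or is contained in a totally geodesic special Lagrangian subspace $L$ such that $\Sigma_L$ has constant curvature.
\end{proposition}

\begin{proof}
If $V$ is not complex, there is a special basis such that $V$ has an orthonormal basis $x=u_1$, $y=iau_1+bu_2$, with $a\in\R$ and $b>0$. Put
\[
y_t=E_ty=iau_1+b(\cos t\,u_2+\sin t\,u_3),\qquad n_t=x\times y_t=b(\cos t\,u_3-\sin t\,u_2).
\]
The plane $\spann\{x,y_t\}$ is totally geodesic. So $W(x,y_t)$ preserves it, and kills $n_t$ by (F2). Since $n_{t+\pi}=-n_t$, the operator
\[
W(x,y_t)+W(x,y_{t+\pi})=2a\,W(x,ix)
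\]
kills $n_t$ for every $t$. It is therefore zero by (F1), and Lemma~\ref{lem:weyl} gives $a=0$.

Now $x,y_t,n_t$ is an orthonormal basis of $L=\spann\{u_1,u_2,u_3\}$. As $W(x,y_t)$ is skew, preserves $\spann\{x,y_t\}$ and kills $n_t$, it agrees on $L$ with $\lambda(t)\,x\wedge y_t$ for some real $\lambda(t)$. Every $y_t$ is then an eigenvector of the linear map $v\mapsto W(x,v)x$, with eigenvalue $-\lambda(t)$. Hence $\lambda(t)$ equals the constant $\lambda=\langle W(u_1,u_2)u_2,u_1\rangle$. The same reasoning applies to the special basis $u_2,u_1,-u_3$ and gives the same constant. Consequently
\[
R(u_k,u_l)=(4c^2+\lambda)\,u_k\wedge u_l\quad\text{on $L$, for all $k,l$.}
\]
So $L$ is invariant under both $R$ and $D$, and Lemma~\ref{lem:basic}(ii) finishes the proof.
\end{proof}

It remains to decide which complex lines and special Lagrangian subspaces are totally geodesic. Part (i) below is a form of the usual test $R(z,Jz)Jz\in\R z$, compare~\cite{ACDHV}. For a Lie-theoretic treatment of the Lagrangian case in arbitrary dimension, see~\cite{Tojo01,Tojo06}.

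\begin{lemma}\label{lem:criteria}
Let $z\in\C^3$ be a unit vector and put $A_z=\cS(2izz^*)$. Let $L$ be a special Lagrangian subspace, $\g{so}(L)$ its stabilizer in $\g{su}(3)$, and $\sigma$ the conjugate-linear involution fixing $L$.
\begin{enumerate}[\rm (i)]
\item The line $\C z$ is totally geodesic if and only if $A_zz=i\kappa z$ for some $\kappa\in\R$. Then $\Sigma_{\C z}$ has curvature $\kappa$ and is an orbit of the group with Lie algebra $\R A_z\oplus\C z$. If $\kappa>0$, it is isometric to $\s{S}^2(1/\sqrt\kappa)$.
\item The subspace $L$ is totally geodesic if and only if $\sigma\g{k}\sigma=\g{k}$. Then the curvature operator of $\Sigma_L$ is the restriction of $c^2+\cS$ to $\g{so}(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both subspaces are $D$-invariant, so Lemma~\ref{lem:basic}(ii) applies.

(i) We have $R^c(z,iz)=-A_z$ by~\eqref{eq:W}. Since $D$ vanishes on $\C z$, the tensors $R$ and $R^c$ agree there. This gives everything but the last assertion, which holds because $\Sigma_{\C z}$ is complete and is oriented by $J$.

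(ii) For $x,y\in L$, the traceless matrix $N(x,y)$ is the complex-linear extension of $(x\wedge y)|_L$. These matrices span $\g{so}(L)$, so $L$ is $R^c$-invariant exactly when $\cS$ preserves $\g{so}(L)$. Now $\g{so}(L)$ is the fixed space of the orthogonal involutive automorphism $A\mapsto\sigma A\sigma$ of $\g{su}(3)$. As $\cS$ is symmetric, the condition means that this automorphism commutes with $\cS$. If it does, it preserves the image $\g{k}$ of $\cS$. Conversely, if it preserves $\g{k}$, then it preserves the center, the derived algebra and the orthogonal complement of $\g{k}$, so it commutes with $\cS$. Finally, \eqref{eq:W} gives $R(x,y)=(c^2+\cS)N(x,y)$ on $L$.
\end{proof}

\section{The examples}\label{sec:examples}

We check that the subspaces in the tables are totally geodesic and identify the submanifolds. All of these examples are known, and the groups used to describe them are those of~\cite[Section~5]{LR}. The vertical distributions are $\s{G}$-invariant. So for an orbit of a subgroup of $\s{G}$, the last column of the tables is read off by comparing its tangent space with the vertical space at $o$.

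\begin{remark}\label{rem:berger}
For three of the Lagrangians, $\g{k}\cap\g{so}(L)$ is a line on which $\cS=s$, and $\Sigma_L$ is an orbit of a group locally isomorphic to $\s{U}(2)$ whose subgroup $\s{SU}(2)$ acts transitively. The isotropy circle acts on $\s{SU}(2)$ by nontrivial automorphisms that preserve the induced left-invariant metric, which is therefore a Berger metric. The curvature operator of $\s{S}^3_{\C,\tau}(r)$ has eigenvalues $\tau/r^2$, $\tau/r^2$, $(4-3\tau)/r^2$. By Lemma~\ref{lem:criteria}(ii) these are $c^2$, $c^2$, $c^2+s$, so
\[
r^2=4/(4c^2+s),\qquad \tau=c^2r^2.
\]
\end{remark}

\subsection{The complex projective space}
For a unit vector $z=(a,b,0)$ with $a,b\geq0$,
\begin{equation}\label{eq:Acp}
A_z=\tfrac i2(2a^2-b^2)\diag(2,-1,-1)+\tfrac i2b^2\diag(0,1,-1)=i\diag(2a^2-b^2,\,b^2-a^2,\,-a^2).
\end{equation}
Hence the three lines in Table~\ref{tab:A} are totally geodesic, with $\kappa=2$, $1$ and $1/5$. The first is vertical. The second consists of complex matrices and generates the standard $\g{su}(2)\subseteq\g{sp}(2)$. For the third, $A_z$ is a multiple of $\diag(i,3i)\in\g{sp}(2)$. This element has weights $\pm2$ on the real plane $\C z$ and $\pm1,\pm3$ on $\C^4$, so $\R A_z\oplus\C z\cong\g{su}(2)$ acts irreducibly on $\C^4$.

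Complex conjugation normalizes $\g{k}$, so $\R^3$ is totally geodesic. The intersection $\g{k}\cap\g{so}(3)$ is a line in $\g{su}(2)$, where $s=1/2$. The matrices in $X(\R^3)$ have entries in the field $\R+\R j$, and $\Sigma_{\R^3}$ is the orbit of the group $\s{U}(2)$ over that field. This orbit is the image in $\C\s{P}^3$ of the unit sphere of $(\R+\R j)^2$, two points of which span the same complex line exactly when they agree up to sign. By Remark~\ref{rem:berger} it is $\R\s{P}^3_{\C,1/2}(2)$.

\subsection{The flag manifold}\label{subsec:exflag}
For a unit vector $z$,
\begin{equation}\label{eq:Aflag}
A_z=i\diag(3|z_1|^2-1,\,3|z_2|^2-1,\,3|z_3|^2-1).
\end{equation}
Hence $\C(1,0,0)$, $\C(1,1,0)$ and $\C(1,1,1)$ are totally geodesic, with $\kappa=2$, $1/2$ and $0$. The first is vertical. For the second, $A_z$ is a multiple of $\diag(i,0,-i)\in\g{g}$. This element has weights $\pm1$ on $\C z$ and $0,\pm1$ in the standard representation of $\s{G}$, so the group is conjugate to $\s{SO}(3)$.

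The third line is the Cartan subalgebra formed by the matrices $X(\zeta(1,1,1)/\sqrt3)=(\bar\zeta P^{-1}-\zeta P)/\sqrt6$, whose eigenvalues are $-2i\Im(\omega^k\zeta)/\sqrt6$. The exponential of such a matrix is a polynomial in $P$, so it is diagonal only if it is scalar. Since $\omega-\omega^2=i\sqrt3$, this happens exactly when $\sqrt2\Re(\omega^k\zeta)\in2\pi\Z$ for all $k$, that is, when $\zeta\in\Lambda$. The orbit is thus $\s{T}^2_\Lambda$.

The subspace $L=\{z_2=\bar z_1,\ z_3\in i\R\}$ is spanned by the special basis $(1,1,0)/\sqrt2$, $(i,-i,0)/\sqrt2$, $(0,0,i)$. Its conjugation $\sigma(z)=(\bar z_2,\bar z_1,-\bar z_3)$ normalizes $\g{k}$, and $\g{k}\cap\g{so}(L)$ is a line. All matrices in $X(L)$ have $(1,0,1)$ as an eigenvector. The stabilizer $\s{U}(2)\subseteq\s{G}$ of the line $\C(1,0,1)$ meets $\s{K}$ in a circle, and the stabilizer $\s{SU}(2)$ of the vector meets $\s{K}$ trivially. So $\Sigma_L$ is their common orbit, and it is $\s{S}^3_{\C,1/4}(\sqrt2)$ by Remark~\ref{rem:berger}.

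Finally, $\R^3$ is totally geodesic with constant curvature $c^2=1/8$, because complex conjugation acts as $-1$ on $\g{k}$. As $X(\R^3)$ consists of the real matrices in $\g{g}$, we obtain
\[
\Sigma_{\R^3}=\s{SO}(3)\cdot o=\s{F}(\R^3)=\s{S}^3(2\sqrt2)/\s{Q}_8,
\]
where $\s{Q}_8=\{\pm1,\pm i,\pm j,\pm k\}$ acts by right multiplication. The complete totally geodesic surfaces of this quotient are the images of great spheres. Left multiplications permute the great spheres transitively, so these surfaces are all congruent under $\s{SO}(3)$. Two points of the great sphere of imaginary quaternions give the same tangent plane in the quotient exactly when they are related by an element of $\s{Q}_8$ preserving that sphere, that is, by $\pm1$. The surface is therefore $\R\s{P}^2(2\sqrt2)$. It is not injectively immersed, since the points $[i]$, $[j]$, $[k]$ have the same image. It is not well-positioned, since one of its $\s{SO}(3)$-translates is tangent to $\spann\{e_1+e_2,e_3\}$.

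\subsection{The space $\s{S}^3\times\s{S}^3$}\label{subsec:exs3}
The projection of $\g{u}(3)$ onto $\g{k}=\g{so}(3)$ is the real part. So for a unit vector $z$,
\begin{equation}\label{eq:As3}
A_z=\tfrac{2i}{3}(zz^*-\bar zz^T),\qquad A_zz=\tfrac{2i}{3}\bigl(z-(z^Tz)\bar z\bigr).
\end{equation}
Hence $\C(1,i,0)$ and $\C e_1$ are totally geodesic, with $\kappa=2/3$ and $0$. The first is the set of triples $(\rho^{-1}a,a,\rho a)$ with $a\perp e_3$, where $\rho$ is a rotation of order three about $e_3$. It therefore generates a conjugate of $\g{k}$. The second is abelian, and $\Exp X(\zeta e_1)\in\s{K}$ exactly when the three numbers $\Re(\omega^k\zeta)/\sqrt3$ agree modulo $2\pi$. This means that $\Im(\omega^k\zeta)\in2\pi\Z$ for all $k$, or $\zeta\in\Gamma$. The orbit is thus $\s{T}^2_\Gamma$.

The vertical space $\R^3$ has $\g{so}(\R^3)=\g{k}$. So the fiber is totally geodesic with curvature $c^2+s=3/4$, and it is $\s{S}^3(2/\sqrt3)$. The group $\{(g_1,g_2,g_1)\}$ acts on it as $\s{SO}(4)$, with $\s{K}$ acting by conjugation. Hence its great spheres are mutually congruent, and each is an orbit of a conjugate of $\s{K}$.

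The subspace $L=\R\oplus i\R^2$ is spanned by the special basis $e_1,ie_2,-ie_3$. Its conjugation $\sigma(z)=(\bar z_1,-\bar z_2,-\bar z_3)$ normalizes $\g{k}$, and $\g{k}\cap\g{so}(L)$ is a line. The space $X(L)$ is spanned by $(e_1,-2e_1,e_1)$, $(e_2,0,-e_2)$ and $(e_3,0,-e_3)$, so it is tangent to the group
\[
\{(g,\lambda,e_1ge_1^{-1}): g\in\s{SU}(2),\ \lambda\in\Exp(\R e_1)\}\cong\s{SU}(2)\times\s{U}(1).
\]
This group meets $\s{K}$ in a circle, and its factor $\s{SU}(2)$ meets $\s{K}$ trivially. By Remark~\ref{rem:berger}, $\Sigma_L=\s{S}^3_{\C,1/3}(2)$.

\section{Riemannian cones and totally geodesic submanifolds}\label{sec:cones}

Let $M$ be as in Theorem~\ref{th:E}. By~\cite{Butruille}, it is locally homothetic to one of our three spaces. The $\s{G}_2$-cone is $\widehat M=\R^+\times M$ with the metric $dr^2+r^2g$, where $g$ is scaled so that $4c^2=1$. Let $\pi\colon\widehat M\to M$ be the projection. The formulas for warped products~\cite[Chapter~7]{ONeill} show that
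\begin{equation}\label{eq:cone}
\widehat R(x,y)z=W(\pi_*x,\pi_*y)\pi_*z.
\end{equation}
They also show that non-radial geodesics project to reparametrized geodesics, that cones over totally geodesic submanifolds are totally geodesic, and that no open part of a slice $\{r\}\times M$ is totally geodesic. The projection argument in the next proof is the one in~\cite[Section~6]{LR}. Lemma~\ref{lem:weyl} replaces the theorem on hypersurfaces from~\cite{JMS} that is used there.

\begin{proposition}\label{prop:cone}
Every totally geodesic submanifold $\Sigma$ of $\widehat M$ with $2\leq\dim\Sigma\leq6$ has a nonempty open subset that lies in the cone over a complete proper totally geodesic submanifold of $M$.
\end{proposition}

\begin{proof}
Choose a small open set $U\subseteq\Sigma$ on which $\pi$ has constant rank, so that $\pi(U)$ is a submanifold and $U\to\pi(U)$ is a submersion. Each nonzero vector tangent to $\pi(U)$ lifts to the initial velocity of a geodesic in $U$. This geodesic projects to a reparametrized geodesic of $M$ inside $\pi(U)$. So $\pi(U)$ is totally geodesic, and it extends to a complete totally geodesic submanifold.

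Suppose that $\dim\pi(U)=6$. Then $U$ is a hypersurface whose tangent spaces project onto those of $M$. Its unit normal $\nu$ is parallel, so~\eqref{eq:cone} gives $W(x,y)\pi_*\nu=0$ for all $x,y$. By the pair symmetry, $W(\pi_*\nu,\cdot)=0$, and Lemma~\ref{lem:weyl} yields $\pi_*\nu=0$. Thus $U$ is open in a slice, which is impossible.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

The submanifolds in the tables are totally geodesic by Section~\ref{sec:examples}, and no two in the same table are isometric. By homogeneity and Propositions~\ref{prop:high} and~\ref{prop:surfaces}, the lists are complete once we have found the lines and the special Lagrangian subspaces that satisfy Lemma~\ref{lem:criteria}, and have added the surfaces in the Lagrangians of constant curvature.

If $L=g\R^3$ with $g\in\s{SU}(3)$, then its conjugation is $\sigma(z)=u\bar z$, where $u=gg^T$ is a symmetric matrix in $\s{SU}(3)$. Replacing $L$ by $kL$, for $k\in\s{SU}(3)$, changes $u$ to $kuk^T$.

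\begin{proof}[Proof of Theorem~\ref{th:A}]
Up to the action of $\s{K}$, a unit vector is $z=(a,b,0)$ with $a,b\geq0$. By~\eqref{eq:Acp}, it is an eigenvector of $A_z$ exactly when $ab=0$ or $3a^2=2b^2$. These are the three lines in Table~\ref{tab:A}.

If $\sigma$ normalizes $\g{k}$, it preserves the irreducible $\g{k}$-submodules $\C e_1$ and $\C e_2\oplus\C e_3$. So $L$ has an orthonormal basis adapted to this splitting. Its determinant is $\pm1$, and after a change of sign it forms a matrix in $\s{S}(\s{U}(1)\times\s{U}(2))$. Thus $L$ is $\s{K}$-conjugate to $\R^3$. As $\Sigma_{\R^3}$ does not have constant curvature, there are no further surfaces.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
By~\eqref{eq:Aflag}, $z$ is an eigenvector of $A_z$ exactly when its nonzero coordinates have the same modulus. Up to $\s{K}$ and cyclic permutations, this gives the three lines in Table~\ref{tab:B}.

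If $\sigma$ normalizes $\g{k}$, it permutes the coordinate axes, which are the only $\g{k}$-invariant complex lines. If it preserves each of them, then $L$ is $\s{K}$-conjugate to $\R^3$ as in the previous proof. Otherwise, after a cyclic permutation, $\sigma(z)=(\alpha\bar z_2,\alpha\bar z_1,\beta\bar z_3)$ with $-\alpha^2\beta=\det u=1$. Acting by $\diag(\bar\alpha,1,\alpha)$ we obtain $\alpha=1$ and $\beta=-1$, which is the Berger sphere. Of the two Lagrangians only $\s{F}(\R^3)$ has constant curvature, and its totally geodesic surfaces were determined in Subsection~\ref{subsec:exflag}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:C}]
By~\eqref{eq:As3}, $z$ is an eigenvector of $A_z$ exactly when $\bar z\in\C z$ or $z^Tz=0$. In the first case $\C z$ contains a nonzero real vector. In the second, $\Re z$ and $\Im z$ are orthogonal and have equal length. So $\C z$ is $\s{SO}(3)$-conjugate to $\C e_1$ or to $\C(1,i,0)$.

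If $\sigma$ normalizes $\g{k}=\g{so}(3)$, then so does $u$. All automorphisms of $\g{so}(3)$ are inner, so Schur's lemma gives $u=\lambda\rho$ with $\rho\in\s{SO}(3)$ and $\lambda^3=1$. The isometry induced by $\Theta$ multiplies $u$ by $\omega^2$, so we may assume that $\lambda=1$. Then $u$ is a symmetric rotation, and it is $\s{SO}(3)$-conjugate to the identity or to $\diag(1,-1,-1)$. These correspond to $\R^3$ and $\R\oplus i\R^2$. Only the first has constant curvature, and its great spheres were treated in Subsection~\ref{subsec:exs3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:D}]
Apply Propositions~\ref{prop:high} and~\ref{prop:surfaces} in the universal cover.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:E}]
Let $\Sigma$ be maximal in $\widehat M$. By Proposition~\ref{prop:cone} and maximality, $\Sigma$ shares a tangent space with the cone over a complete proper totally geodesic submanifold $\Sigma'$ of $M$. This cone is inextendable in $\widehat M$, because its subsets $\{r\geq\varepsilon\}$ are complete for all $\varepsilon>0$. Hence it coincides with $\Sigma$. If $\Sigma'$ were not maximal, the cone over a larger proper totally geodesic submanifold would contradict the maximality of $\Sigma$.
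\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:F}]
By Theorem~\ref{th:E} and Corollary~\ref{cor:D}, the submanifold is the cone over a $J$-holomorphic curve or over a Lagrangian. Up to sign, the $\s{G}_2$-form is $d(r^3\Omega/3)$, where $\Omega$ is the K\"ahler form of $M$. It restricts to a Riemannian volume form in the first case and to zero in the second. These conditions characterize associative and coassociative submanifolds, respectively~\cite{HL}.
\end{proof}

\end{document}
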